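# A short proof of the existence of partially concentrating standing waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellacci, Pistoia, Vaira and Verzini constructed solutions of a cubic Schrödinger system in dimensions 2 and 3 in which one component converges to a fixed profile while the other forms two collapsing peaks. We give a short proof of their theorem. It needs no correction terms, no $W^{2,p}$ theory and no expansion of the reduced equation. It works under weaker hypotheses, and one further computation settles dimension 1, which they left open.

## 1. Introduction

Let $\mu_1,\mu_2>0$ and $\beta\in\mathbb R$, and consider

$$
-\Delta u+Vu=\mu_1u^3+\beta uv^2,\qquad -\varepsilon^2\Delta v+Wv=\mu_2v^3+\beta u^2v\qquad\text{in }\mathbb R^N. \tag{1}
$$

Throughout, *even* means even in each variable. We make two assumptions.

**(A)** $V$ is continuous and even, with $\inf V>0$. The function $\Upsilon\in C^2\cap H^1$ is an even solution of $-\Delta\Upsilon+V\Upsilon=\mu_1\Upsilon^3$ that tends to $0$ at infinity. The equation $-\Delta z+Vz=3\mu_1\Upsilon^2z$ has no nonzero even solution in $H^1$.

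**(B)** $W\in C^2$ is even, and $\omega:=W-\beta\Upsilon^2$ satisfies $\inf\omega>0$ and $\partial_{11}\omega(0)<0$.

Put $\omega_0=\omega(0)$ and $\kappa=\sqrt{\omega_0}$. Let $U\in H^1$ be the positive radial solution of $-\Delta U+\omega_0U=\mu_2U^3$.

**Theorem.** *Let $N\in\{1,2,3\}$ and assume (A) and (B). For all small $\varepsilon>0$ there are an even solution $(u_\varepsilon,v_\varepsilon)$ of (1) and a point $P_\varepsilon=\rho_\varepsilon e_1$ such that*

$$
\lim_{\varepsilon\to0}\frac{\rho_\varepsilon}{\varepsilon\ln(1/\varepsilon)}=\frac1{\sqrt{\omega_0}}
$$

*and the two remainders*

$$
u_\varepsilon-\Upsilon,\qquad v_\varepsilon(\varepsilon\,\cdot)-U(\cdot-P_\varepsilon/\varepsilon)-U(\cdot+P_\varepsilon/\varepsilon) \tag{2}
$$

*are $O(\varepsilon^{N/2})$ in $H^1$ and in $L^\infty$.*

### Previous results

Pellacci, Pistoia, Vaira and Verzini [10, Theorem 1.1] proved the existence of such solutions under the following additional hypotheses:

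- $N\in\{2,3\}$, $\beta<0$ and $\inf W>0$ (so that $\inf\omega>0$ is automatic);
- $V$ is radial, $\Upsilon\in C^3\cap H^2$ is the unique positive radial solution, and $W\in C^3$;
- their condition $(V_2)$: $-\Delta+V$ has a bounded inverse $L^p\to W^{2,p}$ for every $2\le p<\infty$.

Our formulas for $\omega$ and for the profile are those of [10, Section 2]; the statement of Theorem 1.1 in the arXiv version has misprints in both. That statement names no norm for the remainders. Its proof gives $O(\varepsilon^{N/2})$ in $H^2$, implicitly using at most quadratic growth of $W$. Section 3 recovers this bound too.

The proof in [10] expands the projection of (1) onto an approximate kernel, a quantity of size $\varepsilon^2|\ln\varepsilon|$. To reach this precision it adds a correction term to each component, proves $W^{2,p}$, Hölder and decay estimates for the corrections, and estimates the resulting terms one by one.

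Guo, Pistoia and Wen [6] extended the result to polygons of peaks and to more components, for radial $W$. Caputo and Vaira [2] treated Lotka–Volterra couplings. Both papers keep the correction terms and $(V_2)$. I know of no other proof.

### What is new

We compare energies instead. The energy that determines the position of the peaks has size $\varepsilon^2|\ln\varepsilon|^2$. The error of an approximate solution affects it only through the *square* of its dual norm. After a suitable scaling, and for $N=2,3$, Plancherel's theorem shows that the coupling contributes only $O(\varepsilon^2|\ln\varepsilon|)$ to this square. So the uncorrected ansatz is already accurate enough.

The same scaling decouples the linearised system. It then remains only to maximise a function of one variable.

Section 2 is the complete existence proof for $N=2,3$. Section 3 derives the rates. Section 4 treats $N=1$, which was left open in [10, Remark 1.6].

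The general tools are classical. Finite-dimensional reduction for semiclassical states is due to Floer and Weinstein [4], and its variational form appears in [1]. Kang and Wei [7] found clusters for a single equation by maximising a reduced energy. Replacing projections by a finite-rank modification goes back to Schmidt [11].

### Facts used

Apart from textbook analysis, we use two classical properties of $U$, both also used in [10].

**(U1)** [5, 9] $U$ is smooth and radially decreasing, $U(y)\asymp(1+|y|)^{-(N-1)/2}e^{-\kappa|y|}$, and $|\nabla U|+|D^2U|\le CU$.

**(U2)** [9, 12]; see also [3, Lemma 2.1]. The kernel of $\mathcal A=-\Delta+\omega_0-3\mu_2U^2$ in $H^1$ is spanned by $\partial_1U,\dots,\partial_NU$.

Here $\asymp$ means that the ratio lies between two positive constants. We write $\|\cdot\|_p$ for the $L^p$ norm.

## 2. The construction

Set

$$
T=\kappa^{-1}\ln(1/\varepsilon),\qquad J=[T/2,\,2T].
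$$

In the variable $y=x/\varepsilon$ the peaks will be at $\pm te_1$, with $t\in J$. All constants are independent of small $\varepsilon$ and of $t\in J$. All $o(\cdot)$ terms are uniform in $t\in J$ as $\varepsilon\to0$.

### Step 1. The functional

Write $\omega_\varepsilon(y)=\omega(\varepsilon y)$ and $\Upsilon_\varepsilon(y)=\Upsilon(\varepsilon y)$. Let $X$ and $Y$ be the Hilbert spaces of even $H^1$ functions with finite norms

$$
\|\varphi\|_X^2=\int|\nabla\varphi|^2+V\varphi^2,\qquad \|w\|_Y^2=\int|\nabla w|^2+\omega_\varepsilon w^2 .
$$

They embed in $H^1$, and hence in $L^p$ for $2\le p\le6$, uniformly in $\varepsilon$. Define $L:X\to X$ by

$$
\langle L\varphi,\eta\rangle_X=\langle\varphi,\eta\rangle_X-3\mu_1\int\Upsilon^2\varphi\eta .
$$

Since $\Upsilon\to0$ at infinity, $L$ is a compact perturbation of the identity. It is injective by (A), and therefore invertible.

Substitute

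$$
u=\Upsilon+\varepsilon^{N/2}\varphi,\qquad v(x)=w(x/\varepsilon),
$$

and write $\tilde\varphi(y)=\varepsilon^{N/2}\varphi(\varepsilon y)$, so that $u(\varepsilon y)=\Upsilon_\varepsilon+\tilde\varphi$. Then (1) becomes the Euler–Lagrange system of

$$
I(\varphi,w)=\tfrac12\langle L\varphi,\varphi\rangle_X+E(w)-R(\varphi,w),
$$

where

$$
E(w)=\tfrac12\|w\|_Y^2-\tfrac{\mu_2}4\int w^4,
$$

$$
R(\varphi,w)=\mu_1\int\Big(\varepsilon^{N/2}\Upsilon\varphi^3+\tfrac14\varepsilon^N\varphi^4\Big)dx+\beta\int\Big(\Upsilon_\varepsilon\tilde\varphi+\tfrac12\tilde\varphi^2\Big)w^2\,dy .
$$

By symmetry it suffices to test the equations with even functions. So critical points of $I$ on $X\times Y$ give weak solutions of (1).

We have $\|\tilde\varphi\|_4=\varepsilon^{N/4}\|\varphi\|_4$. By Hölder's inequality, $R$ is therefore a sum of cubic and quartic forms of norm $O(\varepsilon^{N/4})$. In particular,

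$$
\|R''\|+\|R'''\|=O(\varepsilon^{N/4})\quad\text{on bounded subsets of }X\times Y. \tag{3}
$$

### Step 2. The approximate solution

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$. Put

$$
U_\pm(y)=U(y\mp te_1),\qquad w_t(y)=\chi(\varepsilon y)\,(U_++U_-).
$$

The cut-off only serves to allow arbitrary growth of $W$; it gives $\|w_t\|_Y\le C$. Since $t\ll1/\varepsilon$, (U1) shows that the errors it introduces below are $O(e^{-c/\varepsilon})$.

Define

$$
a=-\tfrac12\partial_{11}\omega(0)\int U^2>0,\qquad q(t)=\mu_2\int\Big(U_+^3U_-+\tfrac32U_+^2U_-^2\Big),\qquad m(t)=a\varepsilon^2t^2+q(t).
$$

We need only the order of magnitude of $q$. By (U1), for all $y$ and $\xi$,

$$
C^{-1}e^{-3\kappa|y|/2}\le U(y+\xi)/U(\xi)\le Ce^{3\kappa|y|/2}.
$$

Taking $\xi=2te_1$ gives $\int U_+^3U_-\asymp U(2te_1)$ and $\|U_+^2U_-\|_2\le CU(2te_1)$. Also $\int U_+^2U_-^2\le\int U_+^3U_-$, by Cauchy–Schwarz and symmetry. Hence

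$$
q(t)\asymp T^{-(N-1)/2}e^{-2\kappa t},\qquad \|U_\pm^2U_\mp\|_2\le Cq(t),\qquad \tfrac a4\varepsilon^2T^2\le m(t)=o(1). \tag{4}
$$

**Lemma 1.** *Let $N\in\{2,3\}$ and $z_t=(0,w_t)$. There is a number $c_\varepsilon$, independent of $t$, such that*

$$
I(z_t)=c_\varepsilon-(1+o(1))\,m(t),\qquad \|I'(z_t)\|^2=o(m(t)). \tag{5}
$$

*Proof. The energy.* Let $E_0$ be $E$ with $\omega_0$ in place of $\omega_\varepsilon$. The equation for $U$ gives $\int\nabla U_+\cdot\nabla U_-+\omega_0U_+U_-=\mu_2\int U_+^3U_-$. Expanding the fourth power, we get the exact identity

$$
E_0(U_++U_-)=2E_0(U)-q(t).
$$

Since $\nabla\omega(0)=0$, we have $|\omega_\varepsilon-\omega_0|\le C\varepsilon^2|y|^2$ on the support of $w_t$. By symmetry and translation,

$$
\frac{E(w_t)-E_0(w_t)}{\varepsilon^2t^2}=\int_{y_1>-t}\frac{\omega(\varepsilon te_1+\varepsilon y)-\omega_0}{\varepsilon^2t^2}\;w_t^2(te_1+y)\,dy .
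$$

The integrand tends pointwise to $\frac12\partial_{11}\omega(0)U^2$. It is dominated by $C(1+|y|)^2U^2$, because $U_-\le U_+$ on $\{y_1>0\}$. So the integral tends to $-a$, and

$$
E(w_t)=2E_0(U)-(1+o(1))\,m(t). \tag{6}
$$

As $I(z_t)=E(w_t)$, this proves the first claim.

*The gradient.* We have

$$
I'(z_t)[\varphi,\psi]=\int r_t\psi-\beta\int f\tilde\varphi,\qquad r_t:=-\Delta w_t+\omega_\varepsilon w_t-\mu_2w_t^3,\qquad f:=\Upsilon_\varepsilon w_t^2 .
$$

Up to the cut-off error, $r_t=(\omega_\varepsilon-\omega_0)w_t-3\mu_2(U_+^2U_-+U_+U_-^2)$. The first term has $L^2$ norm $O(\varepsilon^2t^2)$, so (4) gives

$$
\|r_t\|_2\le Cm(t). \tag{7}
$$

The function $f$ is bounded in $L^1\cap L^2$, and $\int|\nabla\tilde\varphi|^2+\varepsilon^2\tilde\varphi^2=\varepsilon^2\|\varphi\|_{H^1}^2$. Let $\|\varphi\|_{H^1}\le1$. By Plancherel and Cauchy–Schwarz,

$$
\Big|\int f\tilde\varphi\Big|^2\le\varepsilon^2\int\frac{|\hat f(\xi)|^2\,d\xi}{\varepsilon^2+|\xi|^2}\le\varepsilon^2\Big(\|f\|_2^2+\|f\|_1^2\int_{|\xi|<1}\frac{d\xi}{\varepsilon^2+|\xi|^2}\Big)\le C\varepsilon^2T. \tag{8}
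$$

Thus $\|I'(z_t)\|^2\le C(m(t)^2+\varepsilon^2T)$, which is $o(m(t))$ by (4). ∎

The last inequality in (8) is the only place where we use $N\ge2$.

### Step 3. The Hessian

A dot denotes $\partial_t$. Define a self-adjoint operator $B:Y\to Y$ by

$$
\langle B\psi,\zeta\rangle_Y=\langle\psi,\zeta\rangle_Y-3\mu_2\int w_t^2\psi\zeta+\Big(\int\psi\dot w_t\Big)\Big(\int\zeta\dot w_t\Big).
$$

This is $E''(w_t)$ plus a rank-one term.

**Lemma 2.** *For small $\varepsilon$, the operator $B$ is invertible and $\|B^{-1}\|\le C$.*

*Proof.* Otherwise there are $\varepsilon_n\to0$, $t_n\in J$ and $\psi_n$ with $\|\psi_n\|_Y=1$ and $\|B\psi_n\|_Y\to0$. Along a subsequence, $\psi_n(\cdot+t_ne_1)\rightharpoonup\psi$ in $H^1$. The limit $\psi$ is even in $y'=(y_2,\dots,y_N)$.

Let $\zeta\in C_c^\infty$ be even in $y'$, and pair $B\psi_n$ with $\zeta(|y_1|-t_n,y')$, which is bounded in $Y$. For even $\eta$ we have $\int\eta\dot w_t=-2\int\eta\,\partial_1U_++o(1)\|\eta\|_2$. So in the limit

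$$
2\int\psi\,\mathcal A\zeta+4\Big(\int\psi\,\partial_1U\Big)\Big(\int\zeta\,\partial_1U\Big)=0 .
$$

Hence $\mathcal A\psi=-2\big(\int\psi\,\partial_1U\big)\partial_1U$, both sides being even in $y'$. Testing with $\partial_1U\in\ker\mathcal A$ gives $\int\psi\,\partial_1U=0$, and then $\mathcal A\psi=0$. By (U2) and evenness in $y'$, $\psi$ is a multiple of $\partial_1U$. Therefore $\psi=0$.

Rellich's theorem and the decay of $U$ now give $\int w_{t_n}^2\psi_n^2\le4\int U_+^2\psi_n^2\to0$. So $\langle B\psi_n,\psi_n\rangle_Y\ge1-o(1)$, a contradiction. ∎

### Step 4. Maximising over $t$

On $X\times Y$ define

$$
G_t(\varphi,w)=I(\varphi,w)+\tfrac12\Big(\int(w-w_t)\,\dot w_t\Big)^2 .
$$

At $z_t$, the functional $G_t$ has the same value and gradient as $I$, and

$$
G_t''(z_t)=(L\oplus B)-R''(z_t).
$$

By Lemma 2 and (3), there is a constant $K\ge1$ such that $\|G_t''(z_t)^{-1}\|\le K$, and $\|G_t''\|,\|G_t'''\|\le K$ on the unit ball around $z_t$.

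On the ball $\|h\|\le1/(2K^2)$, consider the map

$$
h\mapsto h-G_t''(z_t)^{-1}G_t'(z_t+h).
$$

Its derivative has norm at most $1/2$, and it moves $0$ by at most $K\|I'(z_t)\|=o(1)$. It is therefore a contraction of the ball. Its unique fixed point $h_t=(\varphi_t,\psi_t)$ satisfies

$$
G_t'(z_t+h_t)=0,\qquad \|h_t\|\le2K\|I'(z_t)\|=o(1). \tag{9}
$$

The same derivative bound shows that $G_t''(z_t+h_t)$ is invertible. By the implicit function theorem and uniqueness, $t\mapsto h_t$ is $C^1$. Taylor's formula, (9) and (5) give

$$
F(t):=G_t(z_t+h_t)=I(z_t)+O\big(\|I'(z_t)\|^2\big)=c_\varepsilon-(1+o(1))\,m(t).
$$

Now let $t=t_\varepsilon$ maximise $F$ on $J$. We have $F(t)\ge F(T)$, and $q(T)\le C\varepsilon^2$ by (4). Hence

$$
a\varepsilon^2t^2+q(t)\le(1+o(1))\,a\varepsilon^2T^2. \tag{10}
$$

The first term on the left gives $t\le(1+o(1))T$. The second, with (4) and $\varepsilon^2=e^{-2\kappa T}$, gives $e^{2\kappa(T-t)}\le CT^3$. Thus $t_\varepsilon/T\to1$, and $t_\varepsilon$ is an interior point of $J$.

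By (9), only the explicit dependence of $G_t$ on $t$ contributes to $F'$. So at $t=t_\varepsilon$,

$$
0=F'(t)=\Big(\int\psi_t\dot w_t\Big)\Big(\int\psi_t\ddot w_t-\int\dot w_t^2\Big).
$$

The second factor tends to $-2\|\partial_1U\|_2^2\ne0$. Hence $\int\psi_t\dot w_t=0$, and therefore

$$
I'(z_t+h_t)=G_t'(z_t+h_t)=0 .
$$

We have found an even solution of (1). The number $\rho_\varepsilon=\varepsilon t_\varepsilon$ has the stated asymptotics, and the remainders (2) tend to $0$ in $H^1$.

## 3. Rates of convergence

We use a standard consequence of Kato's inequality [8]. Suppose that $z\in H^1$ solves $-\Delta z+Qz=f\in L^2$, where $Q$ is continuous and $Q\ge c>0$. Then $(-\Delta+c)|z|\le|f|$, so $|z|\le(-\Delta+c)^{-1}|f|$. Since $H^2\subset L^\infty$ for $N\le3$,

$$
\|z\|_\infty\le C(c)\,\|f\|_2. \tag{11}
$$

Let $(u,v)$ be the solution found above. Write $t=t_\varepsilon$, $\psi=\psi_t$ and $w=w_t+\psi$.

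**First component.** By construction, $\|u-\Upsilon\|_{H^1}\le C\varepsilon^{N/2}$. Moreover

$$
(-\Delta+V)(u-\Upsilon)=f_1:=\mu_1(u^3-\Upsilon^3)+\beta\Upsilon v^2+\beta(u-\Upsilon)v^2 .
$$

Since $\|v^2\|_2=\varepsilon^{N/2}\|w\|_4^2$ and $\|v\|_6\le C$, the Hölder and Sobolev inequalities give $\|f_1\|_2\le C\varepsilon^{N/2}$. By (11), $\|u-\Upsilon\|_\infty\le C\varepsilon^{N/2}$.

**Second component.** We have $(-\Delta+\omega_\varepsilon)\psi=3\mu_2w_t^2\psi+f_2$, where

$$
f_2=-r_t+\mu_2(3w_t\psi^2+\psi^3)+\beta\,(u^2-\Upsilon^2)(\varepsilon y)\,w .
$$

By (7), (10) and the bound just proved, $\|f_2\|_2\le C(\varepsilon^{N/2}+\|\psi\|_Y^2)$. Since $\int\psi\dot w_t=0$, the equation says that $\langle B\psi,\zeta\rangle_Y=\int f_2\zeta$ for all $\zeta\in Y$. Lemma 2 and $\|\psi\|_Y=o(1)$ give $\|\psi\|_Y\le C\varepsilon^{N/2}$. Then (11) gives $\|\psi\|_\infty\le C\varepsilon^{N/2}$.

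This proves the Theorem for $N=2,3$. ∎

**Remark ($H^2$ bounds).** Under $(V_2)$, the bound on $f_1$ gives $\|u-\Upsilon\|_{H^2}\le C\varepsilon^{N/2}$, because $H^1$ solutions of $(-\Delta+V)z=f_1$ are unique by (11).

The second remainder satisfies the same bound whenever $W(x)\le Ce^{C|x|}$. Indeed, on $|y|\ge1/\varepsilon$ the uniform bounds give $|w|\le1$ and $(-\Delta+\gamma^2)|w|\le0$, where $\gamma^2=\frac12\inf\omega$. By comparison, $|w|\le e^{-\gamma(|y|-1/\varepsilon)}$ there. So on $|y|\ge2/\varepsilon$ the function $\omega_\varepsilon\psi=\omega_\varepsilon w$ has $L^2$ norm $O(e^{-c/\varepsilon})$. On $|y|\le2/\varepsilon$ the function $\omega_\varepsilon$ is bounded. Thus $\|\omega_\varepsilon\psi\|_2\le C\varepsilon^{N/2}$, and the equation for $\psi$ gives $\|\Delta\psi\|_2\le C\varepsilon^{N/2}$.

## 4. Dimension one

Let $N=1$. Estimates (3), (4), (6), (7) and Lemma 2 still hold. Step 4 and Section 3 apply without change to any $z_t=(\varphi^*,w_t)$ that satisfies (5), provided $\varphi^*$ is bounded in $X$ and independent of $t$. It remains to choose $\varphi^*$.

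Put $M=2\int U^2$. Point evaluation is continuous on $H^1(\mathbb R)$, so there is $g\in X$ with

$$
\langle Lg,\eta\rangle_X=\beta M\,\Upsilon(0)\,\eta(0)\qquad\text{for all }\eta\in X.
$$

The function $g$ is bounded. It is Lipschitz on $[-2,2]$, since $g''=(V-3\mu_1\Upsilon^2)g$ away from $0$. Take $\varphi^*=\sqrt\varepsilon\,g$, so that $\tilde\varphi^*(y)=\varepsilon g(\varepsilon y)$.

For $t\in J$ we have $\int U_+U_-\le Cte^{-2\kappa t}\le C\varepsilon T$, and so $\int w_t^2=M+O(\varepsilon T)$. Also $\int|y|^\alpha w_t^2\le CT^\alpha$ for $\alpha\in\{\frac12,1\}$. Hence, for $k\in C^{0,\alpha}[-2,2]$,

$$
\Big|\int k(\varepsilon y)\,w_t^2\,dy-Mk(0)\Big|\le C(\varepsilon T)^\alpha\,\|k\|_{C^{0,\alpha}[-2,2]}. \tag{12}
$$

Applying (12) with $k=\Upsilon g$ and $\alpha=1$ gives

$$
I(z_t)=E(w_t)-\tfrac12\varepsilon\beta M\,\Upsilon(0)g(0)+O(\varepsilon^2T).
$$

Now let $\|\eta\|_X,\|\psi\|_Y\le1$. Since $H^1(\mathbb R)\subset C^{0,1/2}$, we may apply (12) with $k=\Upsilon\eta$ and $\alpha=\frac12$. Together with (7) this gives

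$$
I'(z_t)[\eta,\psi]=\int r_t\psi+\beta\sqrt\varepsilon\,\Big(M(\Upsilon\eta)(0)-\int(\Upsilon\eta)(\varepsilon y)\,w_t^2\,dy\Big)+O(\varepsilon)=O\big(m(t)+\varepsilon\sqrt T\big).
$$

Since $\varepsilon^2T=o(m(t))$, these two estimates and (6) yield (5). This completes the proof of the Theorem. ∎
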